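\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\GL}{{\rm GL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Coboundaries and almost representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a real 2-cocycle on a discrete group $\G$ which is not a coboundary. Dadarlat and Glebe proved that the regular representations twisted by $e^{2\pi i\sigma/n}$ cannot be perturbed to homomorphisms into the invertible groups of the twisted group von Neumann algebras. We give a short proof from first principles, by writing down a primitive of $\sigma$ in terms of a nearby homomorphism. It takes one differentiation along a line segment and one extension of a linear functional. The proof also shows that, on a fixed finite subset of $\G$, the distance to every homomorphism is at least $1-O(1/n)$.
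\end{abstract}
\maketitle

\section{Introduction}

An almost representation of a discrete group need not be close in operator norm to any representation. The first examples are due to Kazhdan \cite{Kaz} and Voiculescu \cite{Voi}. Kazhdan, and later Exel and Loring \cite{EL}, detected them by the winding number of a loop of determinants. Dadarlat \cite{Dad} identified such winding numbers with K-theoretic invariants of classes in $H_2(\G,\Z)$, and Glebe \cite{Gle} used them to produce explicit examples from central extensions. By passing from matrices to tracial von Neumann algebras, Dadarlat and Glebe \cite{DG} obtained examples for every countable group with $H^2(\G,\R)\neq0$.

In this paper we give a direct proof of their result. Let $\sigma\in Z^2(\G,\R)$ be normalized and put $\omega_n=e^{2\pi i\sigma/n}$. The unitaries $\rho_n(s)$ on $\ell^2(\G)$ defined by $\rho_n(s)\delta_t=\omega_n(s,t)\delta_{st}$ satisfy
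\begin{equation}\label{eq:proj}
\rho_n(s)\rho_n(t)=e^{2\pi i\sigma(s,t)/n}\rho_n(st),\qquad s,t\in\G.
\end{equation}
They generate the $C^*$-algebra $C^*_r(\G,\omega_n)$ and the von Neumann algebra $L(\G,\omega_n)$. Both algebras carry the canonical tracial state $x\mapsto\langle x\delta_e,\delta_e\rangle$.

\begin{theorem}\label{thm:main}
Let $\G$ be a discrete group and let $\sigma$ be a normalized 2-cocycle with $[\sigma]\neq0$ in $H^2(\G,\R)$. There are a finite set $F\subset\G$ and a constant $C>0$ such that
\[
\max_{s\in F}\|\rho_n(s)-\pi_n(s)\|\geq 1-\frac Cn
\]
for every $n\geq1$ and every homomorphism $\pi_n:\G\to\GL(L(\G,\omega_n))$. In particular, no sequence of such homomorphisms satisfies $\|\rho_n(s)-\pi_n(s)\|\to0$ for all $s\in\G$.
\end{theorem}

For countable $\G$, the last assertion is \cite[Theorem 1.1]{DG}. We also recover Theorems 1.2 and 1.4 of that paper, which we state next. The terminology is recalled in Definition~\ref{def:stable}.

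\begin{theorem}\label{thm:stab}
Let $\G$ be countable and let $\mathcal B$ be the class of separable unital $C^*$-algebras with a tracial state.
\begin{itemize}
\item[(1)] Local-to-local $\mathcal B$-stability of $\G$ forces $H^2(\G,\R)=0$.
\item[(2)] Uniform-to-local $\mathcal B$-stability of $\G$ forces the comparison map $H^2_b(\G,\R)\to H^2(\G,\R)$ to vanish.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:MF}
Let $\G$ be countable and let $\sigma$ be as in Theorem~\ref{thm:main}. Suppose that the full twisted group $C^*$-algebras $C^*(\G,e^{2\pi i\theta_n\sigma})$ have nonzero MF quotients for some positive numbers $\theta_n\to0$. Then $\G$ is not matricially stable.
\end{theorem}

The proof in \cite{DG} starts from the de la Harpe--Skandalis pre-determinant \cite{HS} and its homotopy invariance. These are used to push out an extension of groups of sequences to a central extension. That extension is pulled back to $\G$, and its class is computed and shown to be nonzero by the universal coefficient theorem.

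Our approach is to fix one $n$ and to compare $\rho_n$ directly with a homomorphism $\pi_n$. If the two are close at $s$, $t$ and $st$, then
\begin{equation}\label{eq:primitive}
\sigma(s,t)=b(s)-b(st)+b(t),\quad\text{where}\quad
b(g)=-\frac{n}{2\pi i}\,\tau\big(\log(\pi_n(g)\rho_n(g)^{-1})\big).
\end{equation}
But $[\sigma]\neq0$ says that these linear equations for $b$ have no common solution, and then finitely many of them already have none. This is the whole argument. It uses no determinant, homotopy of paths, sequence algebra or group extension.

The one analytic ingredient, which we share with \cite{DG}, is the local additivity of $\tau\circ\log$. It is obtained in \cite[Proposition 2.4]{DG} from the pre-determinant, for factors within $1/4$ of the identity. We prove it in a few lines, by differentiating along a segment whose translate is again a segment. Convexity then replaces the norm estimates, and this accounts for the constant $1$ in Theorem~\ref{thm:main}. The differentiation formula is classical and goes back at least to Fuglede and Kadison \cite{FK}. The same segment appears in Glebe's proof for unitary matrices \cite[Lemma 3.2]{Gle}, which relies on the ordinary determinant and the discreteness of $2\pi i\Z$. His \cite[Theorem 3.7]{Gle} is a matrix precursor of our lower bound, with constant $1/24$. Finally, the function $b$ may be viewed as the splitting in \cite[Section 3]{DG}, written in coordinates.

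The paper is arranged as follows. Section~\ref{sec:prelim} contains two lemmas, from which Theorem~\ref{thm:main} is deduced at the start of Section~\ref{sec:cob}. Nothing after that point is needed for it. The rest of Section~\ref{sec:cob} recovers the general obstruction of \cite{DG} for Banach algebras. Theorems~\ref{thm:stab} and~\ref{thm:MF} are proved in Sections~\ref{sec:cstar} and~\ref{sec:matrix}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a unital complex Banach algebra with a trace $\tau$, that is, a bounded linear functional such that $\tau(xy)=\tau(yx)$. The ball $B=\{x\in A:\|1-x\|<1\}$ is convex and consists of invertible elements. For $x\in B$ put
\[
L_\tau(x)=\frac1{2\pi i}\,\tau(\log x)=-\frac1{2\pi i}\sum_{k\geq1}\frac{\tau((1-x)^k)}{k}.
\]

\begin{lemma}\label{lem:log}
If $x,y,z\in B$ and $z=xuyu^{-1}$ for some $u\in\GL(A)$, then $L_\tau(z)=L_\tau(x)+L_\tau(y)$.
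\end{lemma}

\begin{proof}
Let $w_r$, $0\leq r\leq1$, be a line segment in $B$, with constant velocity $w'$. By the trace property, the derivative of $\tau((1-w_r)^k)$ is $-k\,\tau((1-w_r)^{k-1}w')$. Since $\max_r\|1-w_r\|<1$, we may differentiate term by term:
\[
2\pi i\,\frac{d}{dr}L_\tau(w_r)=\sum_{k\geq1}\tau\big((1-w_r)^{k-1}w'\big)=\tau(w_r^{-1}w').
\]
The segments $y_r=(1-r)1+ry$ and $z_r=(1-r)x+rz$ lie in $B$, and $z_r=xuy_ru^{-1}$. Hence $z_r^{-1}z'=u(y_r^{-1}y')u^{-1}$, so that $L_\tau(z_r)-L_\tau(y_r)$ is constant. It equals $L_\tau(x)$ at $r=0$ and $L_\tau(z)-L_\tau(y)$ at $r=1$.
\end{proof}

For a function $\beta$ on $\G$ write $\partial\beta(s,t)=\beta(s)-\beta(st)+\beta(t)$. Thus $[\sigma]\neq0$ in $H^2(\G,\R)$ means that $\sigma\neq\partial\beta$ for all $\beta:\G\to\R$. The following piece of linear algebra is standard.

\begin{lemma}\label{lem:finite}
If $[\sigma]\neq0$, there are $s_j,t_j\in\G$ and $k_j\in\R$, $1\leq j\leq m$, such that
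\begin{equation}\label{eq:cycle}
\sum_jk_j\,\sigma(s_j,t_j)=1\qquad\text{and}\qquad\sum_jk_j\,\partial\beta(s_j,t_j)=0
\end{equation}
for every function $\beta$ from $F=\{s_j,t_j,s_jt_j:1\leq j\leq m\}$ to a real vector space.
\end{lemma}

\begin{proof}
In the real vector space with basis $(\delta_s)_{s\in\G}$, put $v(s,t)=\delta_s-\delta_{st}+\delta_t$. If the numbers $\sigma(s,t)$ obeyed every linear relation among the $v(s,t)$, then $v(s,t)\mapsto\sigma(s,t)$ would extend to a linear functional $f$ on the whole space, and $\sigma$ would be the coboundary of $s\mapsto f(\delta_s)$. So some relation $\sum_jk_jv(s_j,t_j)=0$ has $\sum_jk_j\sigma(s_j,t_j)\neq0$. After rescaling, it gives \eqref{eq:cycle}.
\end{proof}

\section{Canonical coboundaries}\label{sec:cob}

Fix $\sigma$ with $[\sigma]\neq0$, take $s_j,t_j,k_j$ and $F$ from Lemma~\ref{lem:finite}, and put $C=2\pi\max_j|\sigma(s_j,t_j)|$. By \eqref{eq:proj}, Theorem~\ref{thm:main} is the case $A=L(\G,\omega_n)$, $\theta=1/n$ of the following statement.

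\begin{theorem}\label{thm:gap}
Let $A$ be a unital $C^*$-algebra with a tracial state $\tau$ and let $\theta>0$. Suppose that $\rho:\G\to U(A)$ satisfies $\rho(s)\rho(t)=e^{2\pi i\theta\sigma(s,t)}\rho(st)$ for all $s,t\in\G$. Then every homomorphism $\pi:\G\to\GL(A)$ satisfies
\[
\max_{s\in F}\|\rho(s)-\pi(s)\|\geq1-C\theta.
\]
\end{theorem}

\begin{proof}
Suppose not, and put $a(s)=\pi(s)\rho(s)^{-1}$. Since $\rho(s)$ is unitary, $\|a(s)-1\|<1-C\theta$ for $s\in F$. In particular $C\theta<1$.

Let $(s,t)$ be one of the pairs $(s_j,t_j)$ and put $\lambda=e^{2\pi i\theta\sigma(s,t)}1$. The equation $\pi(st)=\pi(s)\pi(t)$ reads
\[
\lambda^{-1}a(st)=a(s)\,\rho(s)a(t)\rho(s)^{-1}.
\]
As $|2\pi\theta\sigma(s,t)|\leq C\theta<1$, we have $\|\lambda-1\|\leq C\theta$ and $L_\tau(\lambda)=\theta\sigma(s,t)$. Moreover $\|\lambda^{-1}a(st)-1\|=\|a(st)-\lambda\|<1$. So Lemma~\ref{lem:log} applies twice:
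\[
L_\tau(a(st))=L_\tau(\lambda)+L_\tau(\lambda^{-1}a(st))=\theta\sigma(s,t)+L_\tau(a(s))+L_\tau(a(t)).
\]
Thus $\theta\sigma(s_j,t_j)=\partial\beta(s_j,t_j)$ for all $j$, where $\beta=-L_\tau\circ a:F\to\C$. Multiplying by $k_j$ and summing, we get $\theta=0$ from \eqref{eq:cycle}, a contradiction.
\end{proof}

\begin{remark}
The constant $1$ cannot be increased for the sets $F$ given by Lemma~\ref{lem:finite}. Take $\G=\Z^2$, $\sigma((p,q),(p',q'))=pq'$, $s=(1,0)$ and $t=(0,1)$. The relation $v(s,t)-v(t,s)=0$ gives $F=\{s,t,s+t\}$. For $0<\varepsilon<1$, the homomorphism $\pi(p,q)=\varepsilon^{p+q}1$ is within $1+\varepsilon$ of $\rho$ on $F$.
\end{remark}

The same computation works when the defect of $\rho$ is not scalar, and yields \cite[Theorem 3.5]{DG}. Let $Q(\C)=c_0(\N,\C)/c_{00}(\N,\C)$ be the space of null sequences modulo those of finite support.

\begin{proposition}\label{prop:general}
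Let $A_n$ be unital Banach algebras with traces $\tau_n$ such that $\sup_n\|\tau_n\|<\infty$. Let $\rho_n:\G\to\GL(A_n)$ be unital maps with $\sup_n\|\rho_n(s)\|<\infty$ and $\|\rho_n(s)\rho_n(t)-\rho_n(st)\|\to0$ for all $s,t\in\G$. Put $d_n(s,t)=\rho_n(s)\rho_n(t)\rho_n(st)^{-1}$. Then
\[
\kappa(s,t)=\big(L_{\tau_n}(d_n(s,t))\big)_n
\]
is a 2-cocycle with values in $Q(\C)$. It is a coboundary if there are homomorphisms $\pi_n:\G\to\GL(A_n)$ with $\|\rho_n(s)-\pi_n(s)\|\to0$ for all $s\in\G$.
\end{proposition}

\begin{proof}
Since $\|\rho_n(s)\rho_n(s^{-1})-1\|\to0$, the inverses
\[
\rho_n(s)^{-1}=\rho_n(s^{-1})\big(\rho_n(s)\rho_n(s^{-1})\big)^{-1}
\]
are bounded in $n$. Hence $\|d_n(s,t)-1\|\to0$. If the $\pi_n$ exist, then $a_n(s)=\pi_n(s)\rho_n(s)^{-1}$ likewise satisfies $\|a_n(s)-1\|\to0$.

A sequence $x_n\in A_n$ with $\|x_n-1\|\to0$ determines an element $(L_{\tau_n}(x_n))_n$ of $Q(\C)$. By Lemma~\ref{lem:log}, this element is additive under products and invariant under conjugation by $(\rho_n(s))_n$. Now use the identities
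\begin{align*}
d_n(s,t)\,d_n(st,g)&=\rho_n(s)d_n(t,g)\rho_n(s)^{-1}\,d_n(s,tg),\\
a_n(st)&=a_n(s)\,\rho_n(s)a_n(t)\rho_n(s)^{-1}\,d_n(s,t).
\end{align*}
The first gives the cocycle equation for $\kappa$. The second gives $\kappa=\partial\beta$ with $\beta(s)=-(L_{\tau_n}(a_n(s)))_n$.
\end{proof}

\section{$C^*$-algebra non-stability}\label{sec:cstar}

We use the terminology of \cite[Definition 5.1]{DG}.

\begin{definition}\label{def:stable}
Let $\mathcal B$ be a class of unital $C^*$-algebras and consider sequences of unital maps $\rho_n:\G\to U(A_n)$ with $A_n\in\mathcal B$. Call such a sequence \emph{perturbable} if there are homomorphisms $\pi_n:\G\to U(A_n)$ with $\|\rho_n(s)-\pi_n(s)\|\to0$ for each $s\in\G$.
\begin{itemize}
\item[(a)] $\G$ is \emph{local-to-local $\mathcal B$-stable} if $(\rho_n)$ is perturbable whenever $\|\rho_n(s)\rho_n(t)-\rho_n(st)\|\to0$ for each $s,t\in\G$.
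\item[(b)] $\G$ is \emph{uniform-to-local $\mathcal B$-stable} if $(\rho_n)$ is perturbable whenever this convergence is uniform in $s$ and $t$.
\end{itemize}
\emph{Matricial stability} is property (a) for the class of matrix algebras.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\sigma$ be a real 2-cocycle with $[\sigma]\neq0$. Subtracting the constant $\sigma(e,e)$ normalizes it, and affects neither its class nor its boundedness. The algebras $C^*_r(\G,\omega_n)$ belong to $\mathcal B$, and the maps in \eqref{eq:proj} satisfy
\[
\|\rho_n(s)\rho_n(t)-\rho_n(st)\|\leq 2\pi|\sigma(s,t)|/n.
\]
The right side tends to $0$ pointwise, and uniformly if $\sigma$ is bounded. By Theorem~\ref{thm:gap}, $(\rho_n)$ is not perturbable. This proves both parts.
\end{proof}

\section{Matrix non-stability}\label{sec:matrix}

A separable $C^*$-algebra is MF if it embeds in $\prod_iM_{p_i}(\C)/\bigoplus_iM_{p_i}(\C)$ for some integers $p_i$. We follow the second of the two arguments given in \cite[Section 6]{DG}.

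\begin{proof}[Proof of Theorem~\ref{thm:MF}]
For each $n$ there is a nonzero $*$-homomorphism from $C^*(\G,e^{2\pi i\theta_n\sigma})$ to such a quotient of a product of matrix algebras. We may assume that it is unital, after lifting the image of $1$ to a sequence of projections and passing to the nonzero corners. The images of the canonical unitaries then lift to sequences of unitary matrices.

Write $\G$ as an increasing union of finite sets $S_n$. A sufficiently late coordinate of the $n$th lift is a unital map $\rho_n:\G\to U(m_n)$ such that, in the notation of Proposition~\ref{prop:general},
\[
\|d_n(s,t)-e^{2\pi i\theta_n\sigma(s,t)}1\|\leq\theta_n^2,\qquad s,t\in S_n.
\]
In particular $\|\rho_n(s)\rho_n(t)-\rho_n(st)\|\to0$ for all $s,t$. Let $\tau_n$ be the normalized trace on $M_{m_n}(\C)$. For fixed $s,t$, the power series of the logarithm gives $L_{\tau_n}(d_n(s,t))=\theta_n\sigma(s,t)+O(\theta_n^2)$. By the first equation in \eqref{eq:cycle},
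\[
\sum_jk_j\,\kappa(s_j,t_j)=\big(\theta_n+O(\theta_n^2)\big)_n\neq0\quad\text{in }Q(\C).
\]
By the second, $\kappa$ is not a coboundary. Proposition~\ref{prop:general} shows that $(\rho_n)$ is not perturbable.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Dad}
M.~Dadarlat.
\newblock Quasi-representations of groups and two-homology.
\newblock {\em Comm. Math. Phys.}, 393(1):267--277, 2022.

\bibitem{DG}
M.~Dadarlat and F.~Glebe.
\newblock Central extensions and almost representations.
\newblock arXiv:2502.04590, 2025.

\bibitem{HS}
P.~de~la Harpe and G.~Skandalis.
\newblock D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 34(1):241--260, 1984.

\bibitem{EL}
R.~Exel and T.~Loring.
\newblock Almost commuting unitary matrices.
\newblock {\em Proc. Amer. Math. Soc.}, 106(4):913--915, 1989.

\bibitem{FK}
B.~Fuglede and R.~V. Kadison.
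\newblock Determinant theory in finite factors.
\newblock {\em Ann. of Math. (2)}, 55:520--530, 1952.

\bibitem{Gle}
F.~Glebe.
\newblock A constructive proof that many groups with non-torsion 2-cohomology are not matricially stable.
\newblock {\em Groups Geom. Dyn.}, 2024. Numbering as in arXiv:2204.10354.

\bibitem{Kaz}
D.~Kazhdan.
\newblock On $\varepsilon$-representations.
\newblock {\em Israel J. Math.}, 43(4):315--323, 1982.

\bibitem{Voi}
D.~Voiculescu.
\newblock Asymptotically commuting finite rank unitary operators without commuting approximants.
\newblock {\em Acta Sci. Math. (Szeged)}, 45:429--431, 1983.

\end{thebibliography}

\end{document}
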